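\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dint}{\,\mathrm{d}}

\title{Lindeberg's Theorem for $\alpha$-mixing Sequences\\ with Applications to Random Iterations and Queues}
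\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Central limit theorems for non-stationary strongly mixing sequences rely on restrictive lower bounds for the variance of the sum, or on a stronger type of mixing. We determine exactly how large the sum has to be. To arbitrary bounds on the marginals and on the $\alpha$-mixing coefficients we attach an explicit number $\delta$. Every sum obeying these bounds is within Wasserstein distance $C\delta$ of a normal law, with $C$ absolute, and some such sum is at distance at least $\delta/22$ from all centered normal laws. We deduce a functional central limit theorem for strongly mixing triangular arrays under a Lindeberg condition alone. The results are applied to Markov chains in non-stationary random environments and to single-server queues with unbounded service times.
\end{abstract}

\section*{Introduction}

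A time series driven by an exogenous covariate $(Y_t)$ and a noise $(\eps_t)$ is commonly modeled by a recursion
\begin{equation}\label{eq:iter}
X_{t+1}=f(X_t,Y_t,\eps_{t+1}),\quad t\in\N.
\end{equation}
If the covariate is not stationary, then in general neither is the response, and the ergodic theorem is unavailable. Lovas \cite{lovas} showed that the response nevertheless inherits strong mixing from the covariate, provided that trajectories with different initial states couple. Related estimates can be found in \cite{truquet,lovastruquet,LRT}. Inference for \eqref{eq:iter} is thereby reduced to a basic question: when is a sum $S_n$ of non-stationary $\alpha$-mixing variables approximately normal?

\smallskip
For independent summands the answer is the Lindeberg--Feller theorem. For strictly stationary $\alpha$-mixing sequences its counterpart is the theorem of Doukhan, Massart and Rio \cite{DMR}, whose sharpness was studied there and by Bradley \cite{bradley97}. Without stationarity there is a further obstacle. The summands may almost cancel, so that $\sigma_n^2=\var(S_n)$ is far smaller than the sum of their variances. The theorems of Peligrad \cite{peligrad}, of Merlev\`ede, Peligrad and Utev \cite{MPU}, and of Merlev\`ede and Peligrad \cite{MP20} exclude this by assuming
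\begin{equation}\label{eq:varcond}
\sum_{k=1}^n\var(S_k-S_{k-1})=O(\sigma_n^2).
\end{equation}
For \eqref{eq:iter} this hypothesis is hard to check. In \cite{lovas} it is derived from the Cram\'er--Rao inequality, which requires differentiable transition densities.

\smallskip
Several results do without \eqref{eq:varcond}. Rio \cite{rio95} proved a central limit theorem for $\alpha$-mixing arrays under a Lyapunov-type condition. For bounded variables with a geometric mixing rate it asks that $\sigma_n^3/n\to\infty$. For $m$-dependent arrays a Lindeberg condition suffices, as shown by Utev \cite{utev} and Janson \cite{janson}; see \cite{JPR} for rates. Janson asked whether his theorem extends to suitable mixing conditions. Hafouta \cite{hafoutaslow,hafouta} obtained functional limit theorems and rates without \eqref{eq:varcond}, under additional hypotheses. The bounds in \cite{hafouta} involve a maximal moment of block sums, which is controlled there by assuming that some $\phi$-mixing coefficient is below $1/2$. Optimal rates with arbitrary variance growth were recently obtained under $\psi$-mixing by Hafouta and Lepp\"anen \cite{HL}. As far as we know, it has remained open how small the variance may be under $\alpha$-mixing alone.

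\smallskip
We answer this question for all marginals and all mixing rates. Given bounds on the quantile functions of the summands and on their mixing coefficients, we define a number $\delta$ by an explicit fixed point equation, and prove that
\begin{equation}\label{eq:main}
\frac{\delta}{22}\ \le\ \sup\ \inf_{v\ge0}\ d_W(S_n,vN)\ \le\ C\delta .
\end{equation}
Here $N$ is standard normal, $d_W$ is the Wasserstein distance, $C$ is an absolute constant, and the supremum runs over all centered sequences obeying the bounds. Only first moments are needed. Thus every sum much larger than $\delta$ is nearly normal, while a sum of size $\delta$ need not be. From \eqref{eq:main} we derive a functional central limit theorem whose only hypothesis is a Lindeberg condition. For bounded, geometrically mixing sequences it applies as soon as $\sigma_n/\log n\to\infty$, and the central limit theorem can fail when $\sigma_n\asymp\log n$.

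\smallskip
The main new step is a greedy partition of the time axis. It turns an arbitrary sequence into a bounded one whose mixing coefficients across single terms have a bounded \emph{total sum}. Around this step we use several known ideas. Measuring dependence through quantile functions goes back to \cite{DMR,rio95}, and the normalization by $\sqrt{\pi/2}\,\E|S_n|$ to \cite{DDP,MP00}. Blocks adapted to the size of the sum appear in \cite{hafouta}. Our tail bound is a variant of the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}. The use of Lindeberg's method with a matched third moment is borrowed from Dedecker and Rio \cite{DR}.

\smallskip
Section \ref{sec:general} contains \eqref{eq:main} and the functional central limit theorem. In Section \ref{sec:MCRE} we apply them to random iterations and to Markov chains in random environments. Section \ref{sec:queue} treats single-server queues, without the boundedness and tail assumptions that were conjectured in \cite{lovas} to be removable. The classical tools we need are listed in Appendix \ref{ap:tools}, and the main technical lemma is proved in Appendix \ref{ap:onedep}.

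\bigskip
\noindent
{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$ and $x_+=\max(x,0)$. An interval is a finite set $[j,k]$ of consecutive integers, and $|I|$ is its cardinality. Empty sums are zero. For integrable $U,V$ we put $d_W(U,V)=\sup|\E h(U)-\E h(V)|$, the supremum being over $1$-Lipschitz functions. Equivalently, $d_W(U,V)$ is the infimum of $\E|U-V|$ over all couplings. The letters $c,C$ denote absolute positive constants, while $C'$ may depend on the parameters of the statement at hand. Their values may change from line to line.

\section{Normal approximation under strong mixing}\label{sec:general}

In this section we study sums of arbitrary centered random variables. For $\sigma$-algebras $\G,\HH$ let
$$
\alpha(\G,\HH)=\sup_{G\in\G,\,H\in\HH}|\P(G\cap H)-\P(G)\P(H)|.
$$
For a sequence $(X_k)$ we write $\F_{j,k}=\sigma(X_j,\ldots,X_k)$, $S_J=\sum_{k\in J}X_k$ and $S_k=S_{[1,k]}$. The usual mixing coefficient $\alpha^X(q)$ is the supremum of $\alpha(\sigma(X_i,\,i\le j),\sigma(X_i,\,i\ge j+q))$ over $j$. We shall allow the strength of the dependence to vary in time.

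\begin{definition}\label{def:profile}
A \emph{profile} of length $n$ consists of non-increasing integrable functions $Q_1,\ldots,Q_n:(0,1)\to[0,\infty)$ and of numbers $\alpha_I\in[0,1]$ indexed by the intervals $I\subseteq[1,n]$. We require $\alpha_I=1$ if $|I|=1$, and $\alpha_I\le\alpha_J$ if $J\subseteq I$. Centered random variables $X_1,\ldots,X_n$ \emph{obey} the profile if
$$
\P(|X_k|>Q_k(u))\le u\quad(1\le k\le n,\ 0<u<1),\qquad
\alpha(\F_{1,j},\F_{k,n})\le\alpha_{[j,k]}\quad(1\le j<k\le n).
$$
With $Q_I=\sum_{k\in I}Q_k$, the \emph{Lindeberg function} of the profile is
\begin{equation}\label{eq:Lambda}
\Lambda(x)=\max_{\mathcal P}\sum_{I\in\mathcal P}\int_0^{\alpha_I}(Q_I(u)-x)_+\dint u,\quad x\ge0,
\end{equation}
where $\mathcal P$ runs over the families of disjoint intervals in $[1,n]$. The \emph{scale} of the profile is the solution $\delta$ of
$$
\Lambda(\delta)=\delta.
$$
\end{definition}

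Every centered sequence obeys a profile, namely the one formed by its own quantile functions and mixing coefficients. The function $\Lambda$ is finite, continuous and non-increasing, so $\delta$ exists and is unique. We exclude the trivial case where all $Q_k$ vanish, so that $\delta>0$. Restricting a profile to an interval can only decrease $\Lambda$ and $\delta$. We shall use the standard consequence
\begin{equation}\label{eq:quantile}
\E[|X_k|\ind_E]\le\int_0^{\P(E)}Q_k(u)\dint u\quad\text{for every event }E.
\end{equation}
In particular, $\E(|X_k|-x)_+\le\Lambda(x)$.

The meaning of \eqref{eq:Lambda} is as follows. The profile permits all the variables in $I$ to be large together on an event of probability $\alpha_I$, and $\Lambda(x)$ measures the expected excess of such clusters over the level $x$. It can be bounded by the familiar quantities of \cite{DMR,rio95}.

\begin{lemma}\label{lem:rio}
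Let $\alpha_I=\alpha(|I|-1)$, where $\alpha(\cdot)$ is non-increasing and $\alpha(0)=1$. Put
$q(u)=\#\{0\le i<n:\alpha(i)>u\}$ and $R_k=qQ_k$. Then, for $x>0$,
$$
\Lambda(x)\le\sum_{k=1}^n\int_0^1Q_k\ind_{\{R_k>x\}}\dint u,
\qquad
\int_x^\infty\Lambda(y)\dint y\le\sum_{k=1}^n\int_0^1Q_kR_k\ind_{\{R_k>x\}}\dint u .
$$
\end{lemma}
\begin{proof}
If $u<\alpha_I$, then $|I|\le q(u)$, and so $(Q_I(u)-x)_+\le\sum_{k\in I}(Q_k(u)-x/q(u))_+$. This gives the first bound. The second follows by integration.
\end{proof}

We now reduce the general problem to a special class of sequences.

\begin{definition}\label{def:defect}
Let $\G_1,\ldots,\G_m$ be $\sigma$-algebras, and let $\xi_l$ be centered and $\G_l$-measurable with $|\xi_l|\le1$. Put
$$
a_l=\alpha\Big(\bigvee_{i<l}\G_i,\bigvee_{i>l}\G_i\Big),\qquad A=\sum_{l=1}^m a_l .
$$
We call $(\xi_l)$ \emph{almost one-dependent with defect} $A$, and write $T_J=\sum_{l\in J}\xi_l$, $T_l=T_{[1,l]}$.
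\end{definition}

\begin{lemma}\label{lem:reduction}
Let $X_1,\ldots,X_n$ obey a profile, and let $\lambda>0$. There are a partition of $[1,n]$ into consecutive intervals $I_1,\ldots,I_m$, an almost one-dependent sequence $(\xi_l)$ with $\G_l=\sigma(X_k,\,k\in I_l)$, and a random variable $D\ge0$ such that
$$
A\le 2\Lambda(\lambda)/\lambda,\qquad \E D\le3\Lambda(\lambda),\qquad
|S_k-4\lambda T_{l(k)}|\le D+2\lambda\quad(0\le k\le n).
$$
Here $l(k)$ is the number of intervals $I_l$ contained in $[1,k]$. The term $2\lambda$ can be omitted if $k=0$ or if $k$ is the right endpoint of some $I_l$.
\end{lemma}
\begin{proof}
Let $u_I$ be the Lebesgue measure of $\{u:Q_I(u)>2\lambda\}$. By monotonicity, $Q_I>2\lambda$ on $(0,u_I)$ and $Q_I\le2\lambda$ on $(u_I,1)$. Call $I$ \emph{short} if $u_I\le\alpha_I$. Singletons are short. Let $I_1$ be the longest short interval starting at $1$, let $I_2$ be the longest short interval starting right after $I_1$, and so on.

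Put $U_l=\sum_{k\in I_l}|X_k|$. Applying \eqref{eq:quantile} to $E=\{U_l>2\lambda\}$ and using that $I_l$ is short, we get
$$
\E(U_l-2\lambda)_+\le\int_0^1(Q_{I_l}-2\lambda)_+\dint u\le\int_0^{\alpha_{I_l}}(Q_{I_l}-\lambda)_+\dint u .
$$
Hence
\begin{equation}\label{eq:excess}
\sum_{l=1}^m\E(U_l-2\lambda)_+\le\Lambda(\lambda).
\end{equation}

For $l<m$, let $I_l^+$ be $I_l$ together with the next integer. This interval is not short, so $Q_{I_l^+}>2\lambda$ on $(0,\alpha_{I_l^+})$. Since $a_l\le\alpha_{I_l^+}$, it follows that
$$
\lambda a_l\le\int_0^{\alpha_{I_l^+}}(Q_{I_l^+}-\lambda)_+\dint u .
$$
The intervals $I_l^+$ with $l$ of a given parity are disjoint, and $a_m=0$. Thus $\lambda A\le2\Lambda(\lambda)$.

Finally, let $\varphi$ be the projection of $\R$ onto $[-2\lambda,2\lambda]$, and define
$$
\xi_l=\frac{\varphi(S_{I_l})-\E\varphi(S_{I_l})}{4\lambda},\qquad
D=\sum_{l=1}^m\Big(|S_{I_l}-4\lambda\xi_l|+(U_l-2\lambda)_+\Big).
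$$
As $\E S_{I_l}=0$, we have $\E|S_{I_l}-4\lambda\xi_l|\le2\E(U_l-2\lambda)_+$, and \eqref{eq:excess} gives $\E D\le3\Lambda(\lambda)$. The sum $S_k$ consists of $l(k)$ complete blocks and at most one incomplete block. The latter is bounded by $2\lambda+(U_{l(k)+1}-2\lambda)_+$, which proves the remaining claims.
\end{proof}

The next lemma collects what we need about almost one-dependent sequences. None of its bounds depends on $m$ or on the variances of the individual terms.

\begin{lemma}\label{lem:onedep}
Let $\xi_1,\ldots,\xi_m$ be almost one-dependent with defect $A$.
\begin{enumerate}[A)]
\item For every interval $J\subseteq[1,m]$, we have $\E|T_J|\le\E|T_m|+2+4A$.
\item Let $s>0$ satisfy $\E|T_m-T_l|\le s$ for $0\le l\le m$. Then, for $x\ge4s$ and integers $j\ge1$,
\begin{align*}
\P\Big(\max_l|T_l|>j(x+3)\Big)&\le(2s/x)^j+16A/x,\\
\E\big(|T_m|-j(x+3)-2\big)_+&\le s(2s/x)^j+8A .
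\end{align*}
\item There is an absolute constant $A_0\in(0,1)$ such that, if $A\le A_0$, then $d_W(T_m,vN)\le C$ for some $v\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{ap:onedep}.
\end{proof}

With these two lemmas we can prove our main result.

\begin{theorem}\label{thm:main}
Consider a profile of length $n$ with Lindeberg function $\Lambda$ and scale $\delta$.
\begin{enumerate}[A)]
\item Every sequence obeying the profile satisfies
$$
d_W(S_n,b_nN)\le C\delta,\quad\text{where } b_n=\sqrt{\pi/2}\;\E|S_n| .
$$
\item Some sequence obeying the profile satisfies $\P(S_n=0)\ge3/4$ and $3\delta/16\le\E|S_n|\le\delta/4$. For this sequence,
$$
d_W(S_n,vN)\ge\delta/22\quad\text{for all }v\ge0 .
$$
\item Suppose that $r>2$, $\rho>0$ and $\Lambda(x)\le\rho^rx^{1-r}$ for $x\ge\rho$. Then every sequence obeying the profile has $\sigma_n^2=\var(S_n)<\infty$, and
$$
d_W(S_n,\sigma_nN)\le C_r\,\rho ,
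$$
where $C_r$ depends only on $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
A) Apply Lemma \ref{lem:reduction} with $\lambda=2\delta/A_0$. Since $\Lambda(\lambda)\le\delta$, the defect is at most $A_0$, and $\E|S_n-4\lambda T_m|\le3\delta$. By Lemma \ref{lem:onedep} C), $d_W(S_n,vN)\le C\delta$ for some $v\ge0$. The test function $h(t)=|t|$ shows that $|b_n-v|\le C\delta$, and the claim follows.

\medskip
B) Let $\mathcal P$ attain the maximum in \eqref{eq:Lambda} at $x=\delta$. For $I\in\mathcal P$, let $w_I$ be the measure of $\{u<\alpha_I:Q_I(u)>\delta\}$. Then $\sum_I\int_0^{w_I}Q_I\dint u\ge\delta$. By continuity, we can choose $p_I\in[0,w_I]$ with
$$
\sum_{I\in\mathcal P}\int_0^{p_I}Q_I\dint u=\delta/4 .
$$
Since $Q_I>\delta$ on $(0,p_I)$, we have $\sum_Ip_I\le1/4$. Take independent uniform variables $U_I$ on $(0,1)$ and symmetric signs $e_I$, and put
$$
X_k=e_I\,Q_k(U_I)\ind_{\{U_I<p_I\}},\quad k\in I\in\mathcal P .
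$$
Set $X_k=0$ at the remaining indices.

The marginal conditions of the profile hold. Let $j<k$. If no $I\in\mathcal P$ contains $[j,k]$, then $\F_{1,j}$ and $\F_{k,n}$ are independent. If $I\supseteq[j,k]$, put $\HH=\sigma(X_i,\,i\in I)$. Each event in $\HH$, or its complement, has probability at most $p_I$. By \eqref{eq:indep},
$$
\alpha(\F_{1,j},\F_{k,n})\le\alpha(\HH,\HH)\le p_I\le\alpha_I\le\alpha_{[j,k]} .
$$
So the sequence obeys the profile.

With probability at least $3/4$ none of the events $\{U_I<p_I\}$ occurs, and then $S_n=0$. Clearly $\E|S_n|\le\delta/4$. Restricting to the event that exactly one of them occurs gives $\E|S_n|\ge\frac34\cdot\frac\delta4$. Let $d=d_W(S_n,vN)$. In any coupling, the Cauchy--Schwarz inequality yields
$$
\E|S_n-vN|\ge v\,\E\big[|N|\ind_{\{S_n=0\}}\big]\ge v\big(\sqrt{2/\pi}-1/2\big)\ge v\,\E|N|/3 .
$$
Therefore $d\ge\E|S_n|-v\,\E|N|\ge\E|S_n|-3d$, and $d\ge3\delta/64>\delta/22$.

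\medskip
C) The bound $\E(|X_k|-x)_+\le\Lambda(x)$ shows that $\E X_k^2<\infty$. Concatenate $M$ independent copies of the sequence. By \eqref{eq:indep}, the new sequence obeys the concatenated profile, in which $\alpha_I=0$ whenever $I$ meets two copies. Its Lindeberg function is $M\Lambda$, so its scale is at most $\rho M^{1/r}$.

Let $S^{(M)}$ be its sum and $b^{(M)}=\sqrt{\pi/2}\,\E|S^{(M)}|$. The sum $S^{(2M)}$ consists of two independent copies of $S^{(M)}$, so part A) gives $d_W(S^{(2M)},\sqrt2\,b^{(M)}N)\le C\rho M^{1/r}$. Testing with $|t|$, we obtain
$$
\left|\frac{b^{(2M)}}{\sqrt{2M}}-\frac{b^{(M)}}{\sqrt M}\right|\le C\rho M^{1/r-1/2}.
$$
The classical central limit theorem and boundedness in $L^2$ imply $b^{(M)}/\sqrt M\to\sigma_n$. Summing over $M=1,2,4,\ldots$ gives $|\sigma_n-b_n|\le C_r\rho$. Since $\delta\le\rho$, part A) completes the proof.
\end{proof}

\begin{remark}
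Parts A) and B) together are \eqref{eq:main}. For a sequence of profiles with scales $\delta_n$ and for any normalizing constants $t_n>0$, the condition $\delta_n/t_n\to0$ is therefore necessary and sufficient for $\inf_vd_W(S_n/t_n,vN)$ to tend to zero uniformly over the sequences obeying the profiles. This is a statement about the whole class. An individual sequence with large variance may be closer to normal; see \cite{DR} for the stationary case.
\end{remark}

For the functional limit theorem we need an inequality of Fuk--Nagaev type. Rio's inequality \cite[Chapter 6]{riobook} is stated in terms of the sum of the absolute values of all covariances. The following one involves the actual size of $S_n$.

\begin{proposition}\label{prop:tail}
Let $X_1,\ldots,X_n$ obey a profile, and put $s_0=\E|S_n|+\delta$. Then $\E|S_J|\le\E|S_n|+53\delta$ for every interval $J$. Moreover, for integers $j\ge1$,
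\begin{align}
\P\Big(\max_k|S_k|>300jx\Big)&\le(s_0/x)^j+5\Lambda(x)/x, && x>0,\label{eq:FN1}\\
\E\big(|S_n|-300jx\big)_+&\le Cs_0(s_0/x)^j+C\Lambda(x), && x\ge s_0 .\label{eq:FN2}
\end{align}
\end{proposition}
\begin{proof}
Lemma \ref{lem:reduction} with $\lambda=\delta$ gives $A\le2$ and $\E D\le3\delta$. By Lemma \ref{lem:onedep} A),
$$
\E|S_J|\le10\delta+4\delta(\E|T_m|+10)\le\E|S_n|+53\delta .
$$

As \eqref{eq:FN1} is trivial for $x<s_0$, let $x\ge s_0$, and apply Lemma \ref{lem:reduction} with $\lambda=x$. Now $\E D\le3\Lambda(x)\le3s_0$. Comparing $4xT$ with $S$ at block endpoints, we find $4x\,\E|T_m-T_l|\le53s_0+6s_0$. So Lemma \ref{lem:onedep} B) applies with $s=15s_0/x\le15$ and with $60$ in place of $x$. It gives
$$
\P\Big(\max_l|T_l|>63j\Big)\le(s_0/x)^j+A,\qquad
\E(|T_m|-63j-2)_+\le15(s_0/x)^{j+1}+8A .
$$
It remains to use $A\le2\Lambda(x)/x$ and $\P(D>x)\le3\Lambda(x)/x$, together with the bounds $\max_k|S_k|\le4x\max_l|T_l|+D+2x$ and $|S_n|\le4x|T_m|+D$.
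\end{proof}

\begin{theorem}\label{thm:FCLT}
For each $n$, let $X_{n,1},\ldots,X_{n,d_n}$ obey a profile with Lindeberg function $\Lambda_n$ and scale $\delta_n$, and write $S_{n,J}=\sum_{k\in J}X_{n,k}$. Consider either of the following two settings, where $\tau_n:=\tau_n([1,d_n])$ is assumed to be positive.
\begin{enumerate}[A)]
\item $\tau_n(J)=\sqrt{\pi/2}\;\E|S_{n,J}|$, and $\delta_n/\tau_n\to0$.
\item The variables are square integrable, $\tau_n(J)=\var(S_{n,J})^{1/2}$, and
\begin{equation}\label{eq:lind}
\frac1{\tau_n^2}\int_{\epsilon\tau_n}^\infty\Lambda_n(x)\dint x\to0\quad\text{for every }\epsilon>0 .
\end{equation}
\end{enumerate}
Let $k_n(t)=\min\{k\ge0:\tau_n([1,k])^2\ge t\tau_n^2\}$. Then $S_{n,[1,d_n]}/\tau_n$ converges in distribution to $N$, and
$$
B_n(t)=S_{n,[1,k_n(t)]}/\tau_n,\quad 0\le t\le1,
$$
converges in distribution, for the uniform norm, to a standard Brownian motion.
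\end{theorem}
\begin{proof}
By scaling we may take $\tau_n=1$. We drop the index $n$ from $X$, $S$ and $\tau$. All terms $o(1)$ are uniform over the intervals involved.

\medskip\noindent
\emph{Step 1: sums over intervals.} In case B) we have $\Lambda_n(2\epsilon)\le\epsilon^{-1}\int_\epsilon^{2\epsilon}\Lambda_n\dint x\to0$ for each $\epsilon>0$. So $\delta_n\to0$ in both cases. By Proposition \ref{prop:tail}, $\E|S_J|\le1+o(1)$. We claim that
\begin{equation}\label{eq:step1}
\sup_Jd_W(S_J,\tau(J)N)\to0 .
\end{equation}
With $b(J)=\sqrt{\pi/2}\,\E|S_J|$, Theorem \ref{thm:main} A) gives $d_W(S_J,b(J)N)\le C\delta_n$. This settles case A).

In case B), apply \eqref{eq:FN2} with $j=2$ to the variables in $J$, and integrate over $x\ge y$. For large $n$ and $y\ge2$ we get
$$
\E(|S_J|-600y)_+^2\le\frac Cy+C\int_y^\infty\Lambda_n(x)\dint x=\frac Cy+o(1).
$$
The function $t^2-(|t|-z)_+^2$ is $2z$-Lipschitz, so
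$$
|\tau(J)^2-b(J)^2|\le Cz\delta_n+\E(|S_J|-z)_+^2+\E(b(J)|N|-z)_+^2 .
$$
Letting $n\to\infty$ and then $z\to\infty$ proves \eqref{eq:step1}. In particular, the numbers $\tau(J)$ are uniformly bounded.

\medskip\noindent
\emph{Step 2: asymptotic independence.} Let $k\le k'$, $\theta\in\R$, and let $F$ be a complex $\F_{1,k}$-measurable variable with $|F|\le1$. Assume $\delta_n\le1$ and apply Lemma \ref{lem:reduction} with $\lambda=\sqrt{\delta_n}$, so that $A\le2\sqrt{\delta_n}$. The increment $S_{k'}-S_k$ differs by at most $12\lambda+2D$ from $4\lambda\sum_{l(k)+2<l\le l(k')}\xi_l$. This sum is separated from $F$ by the block with index $l(k)+2$. By \eqref{eq:cov1},
\begin{equation}\label{eq:step2}
\big|\E[Fe^{i\theta(S_{k'}-S_k)}]-\E F\;\E e^{i\theta(S_{k'}-S_k)}\big|\le C(1+|\theta|)\sqrt{\delta_n}.
\end{equation}

\medskip\noindent
\emph{Step 3: finite-dimensional distributions.} Take $F=e^{iS_k}$ and $\theta=1$ in \eqref{eq:step2}. By \eqref{eq:step1} and the boundedness of $\tau$,
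$$
\tau([1,k'])^2=\tau([1,k])^2+\tau([k+1,k'])^2+o(1).
$$
Also $\E|X_k|\le\delta_n+\Lambda_n(\delta_n)=2\delta_n$, so \eqref{eq:step1} gives $\tau(\{k\})=o(1)$. Hence $\tau([1,k_n(t)])^2=t+o(1)$, and
$$
\tau([k_n(s)+1,k_n(t)])^2=t-s+o(1),\quad 0\le s\le t\le1 .
$$
Together with \eqref{eq:step1} and repeated use of \eqref{eq:step2}, this shows that the increments of $B_n$ converge jointly to those of Brownian motion.

\medskip\noindent
\emph{Step 4: tightness.} Let $1/h$ be an integer and $\epsilon>0$. By Step 3, the sum over $J_i=[k_n(ih)+1,k_n((i+1)h)]$ satisfies $\E|S_{J_i}|\le\sqrt h+o(1)$. Apply \eqref{eq:FN1} on $J_i$ with $j=3$ and $x=\epsilon/900$, and note that $\Lambda_n(x)\le\delta_n$ for large $n$. Summing over $i$, we get
$$
\limsup_{n\to\infty}\P\Big(\max_{0\le i<1/h}\ \sup_{ih\le t\le(i+1)h}|B_n(t)-B_n(ih)|>\epsilon\Big)\le C\epsilon^{-3}\sqrt h .
$$
The right-hand side tends to zero with $h$. The theorem follows from the standard criterion \cite[Theorems 1.5.4 and 1.5.6]{VW}.
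\end{proof}

\begin{remark}\label{rem:lind}
By Lemma \ref{lem:rio}, condition \eqref{eq:lind} holds whenever, for every $\epsilon>0$,
\begin{equation}\label{eq:lind2}
\frac1{\sigma_n^2}\sum_{k=1}^{d_n}\int_0^1q_n(u)\,Q_{n,k}(u)^2\,\ind_{\{q_n(u)Q_{n,k}(u)>\epsilon\sigma_n\}}\dint u\to0 ,
\end{equation}
where $\sigma_n^2$ is the variance of the $n$th row sum. For independent arrays $q_n=1$, and \eqref{eq:lind2} is Lindeberg's condition. For $m_n$-dependent arrays $q_n\le m_n+1$, and we recover the theorem of \cite{utev,janson}. For a stationary sequence with positive asymptotic variance, \eqref{eq:lind2} follows from the condition of \cite{DMR}. In Rio's condition \cite{rio95} the indicator is replaced by a factor of the form $\min(q_nQ_{n,k}/\sigma_n,1)$, which also charges small values. We note that \cite{MP20}, while assuming \eqref{eq:varcond}, allows dependence coefficients weaker than $\alpha$, which we do not treat.
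\end{remark}

From now on, we say that a sequence \emph{satisfies the FCLT} if the conclusion of Theorem \ref{thm:FCLT}, with the normalization B), holds for the array formed by its first $n$ centered terms. For $p,a>0$ we put
\begin{equation}\label{eq:r}
r(p,a)=\frac{p(a+1)}{p+a}.
\end{equation}
Note that $r(p,a)>2$ if and only if $p>2$ and $a>p/(p-2)$.

\begin{corollary}\label{cor:rates}
Let $(X_k)_{k\ge1}$ be centered, and let $\sigma_n^2=\var(S_n)$. Assume one of the following, for all $k,q\ge1$ and $t>0$.
\begin{enumerate}[A)]
\item $\P(|X_k|>t)\le Kt^{-p}$ and $\alpha^X(q)\le Kq^{-a}$, with $r=r(p,a)>2$. Put $\rho_n=n^{1/r}$.
\item $|X_k|\le K$ and $\alpha^X(q)\le Ke^{-q/K}$. Put $\rho_n=\log n$.
\end{enumerate}
Then $d_W(S_n,\sigma_nN)\le C'\rho_n$ for $n\ge2$, and the FCLT holds if $\sigma_n/\rho_n\to\infty$. In both cases there is a sequence satisfying the assumption for which $\sigma_n\asymp\rho_n$ and $S_n/\sigma_n$ does not converge in distribution to $N$.
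\end{corollary}
\begin{proof}
In case A) we may take $Q_k(u)=(K/u)^{1/p}$, and $q(u)\le C'u^{-1/a}$. Thus $R_k(u)>x$ forces $u\le C'x^{-ap/(a+p)}$. Since $a(p-1)/(a+p)=r-1$, Lemma \ref{lem:rio} gives
\begin{equation}\label{eq:poly}
\Lambda_n(x)\le C'nx^{1-r},\quad x>0 .
\end{equation}
In case B) the same lemma gives $\Lambda_n(x)\le C'ne^{-x/K^2}$; here we set $r=3$. In both cases there is a $C'$ such that $\Lambda_n(x)\le(C'\rho_n)^rx^{1-r}$ for $x\ge C'\rho_n$. The first two claims follow from Theorem \ref{thm:main} C) and Theorem \ref{thm:FCLT} B).

For the examples, divide the time axis into stages $i=1,2,\ldots$, where stage $i$ consists of $M_i$ intervals of length $2^i$. Independently for each such interval, let all its variables equal $h_i$ with probability $1/(2M_i)$, equal $-h_i$ with the same probability, and vanish otherwise. Take
$$
M_i=\lceil2^{ia}\rceil,\ h_i=2^{ia/p}\ \text{ in case A)},\qquad
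M_i=\lceil\exp(2^i)\rceil,\ h_i=1\ \text{ in case B)}.
$$
As in the proof of Theorem \ref{thm:main} B), $\alpha^X(q)\le\max\{1/M_i:2^i>q\}$. So the assumptions hold with $K=1$.

Stage $i$ ends at a time $n_i\asymp2^iM_i$ and contributes the variance $(2^ih_i)^2\asymp\rho_{n_i}^2$. These numbers grow geometrically and $\sigma_n$ is non-decreasing, hence $\sigma_n\asymp\rho_n$. Now $S_{n_i}$ is a sum of independent interval sums, whose variances are uniformly $o(\sigma_{n_i}^2)$. The non-zero terms of the last stage are of size $\asymp\sigma_{n_i}$ and carry a fixed fraction of the variance. Lindeberg's condition thus fails, and by Feller's theorem so does the central limit theorem.
\end{proof}

\section{Markov chains in random environments}\label{sec:MCRE}

We return to the iteration \eqref{eq:iter}, where $f$ is measurable, and the states and covariates take values in Polish spaces $\X$ and $\Y$. Put $\tilde Y_t=(Y_t,\eps_{t+1})$, and assume that $X_0$ is independent of $(\tilde Y_t)_{t\in\N}$. Fix $x_0\in\X$, let $(X^{(j)}_t)_{t\ge j}$ be the iteration restarted from $x_0$ at time $j$, and define
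$$
\chi(n)=\sup_{j\in\N}\P\big(X_{j+n}\ne X^{(j)}_{j+n}\big).
$$
Lovas \cite[Lemma 1.2]{lovas} proved that, if $\chi(n)\to0$, then
\begin{equation}\label{eq:transfer}
\alpha^X(n)\le\alpha^{\tilde Y}(m+1)+\chi(n-m),\quad0\le m<n .
\end{equation}
For a measurable $\Phi:\X\to\R$ we write
$$
\Sigma_n=\sum_{k=1}^n\big(\Phi(X_k)-\E\Phi(X_k)\big),\qquad\sigma_n^2=\var(\Sigma_n).
$$

\begin{theorem}\label{thm:iter}
Suppose that $\alpha^{\tilde Y}(n)+\chi(n)\le Kn^{-a}$ and $\P(|\Phi(X_n)|>t)\le Kt^{-p}$ for $n\ge1$, $t>0$, where $r=r(p,a)>2$. Then the following statements hold.
\begin{enumerate}[A)]
\item $d_W(\Sigma_n,\sigma_nN)\le C'n^{1/r}$ for all $n\ge1$.
\item If $\sigma_n/n^{1/r}\to\infty$, then $(\Phi(X_k))_{k\ge1}$ satisfies the FCLT.
\end{enumerate}
\end{theorem}
\begin{proof}
Taking $m=\lfloor n/2\rfloor$ in \eqref{eq:transfer} gives $\alpha^X(n)\le C'n^{-a}$. Centering affects only the constant in the tail bound, so Corollary \ref{cor:rates} A) applies.
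\end{proof}

When the noise is i.i.d.\ and independent of the covariate, $(X_t)$ is a Markov chain in the random environment $(Y_t)$. Its kernel $P(y,x,\cdot)$ is the law of $f(x,y,\eps_1)$. We use the drift and minorization conditions of \cite[Assumption 2.2]{lovas}.

\begin{assumption}\label{as:MCRE}
There are measurable functions $V:\X\to[0,\infty)$, $\gamma:\Y\to(0,\infty)$ and $L:\Y\to[1,\infty)$ such that $\E V(X_0)<\infty$ and
$$
\int_\X V(z)\,P(y,x,\mathrm{d}z)\le\gamma(y)V(x)+L(y),\quad x\in\X,\ y\in\Y .
$$
Moreover:
\begin{enumerate}[A)]
\item The numbers $e_{j,n}=\E\big[L(Y_j)\prod_{k=1}^n\gamma(Y_{j+k})\big]$, where $L(Y_{-1}):=1$, are finite, and
$\bar\gamma=\limsup_n\sup_{j\ge-1}e_{j,n}^{1/n}<1$.
\item There are $0<\theta<1/\bar\gamma-1$, $\beta<1$ and a probability kernel $\kappa$ such that $P(y,x,\cdot)\ge(1-\beta)\kappa(y,\cdot)$ whenever $V(x)\le2L(y)/(\theta\gamma(y))$.
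\end{enumerate}
\end{assumption}

\begin{corollary}\label{cor:MCRE}
Let a Markov chain in a random environment satisfy Assumption \ref{as:MCRE}. Suppose that $\alpha^Y(n)\le Kn^{-a}$ and $\sup_n\E|\Phi(X_n)|^p<\infty$, with $r(p,a)>2$. Then both conclusions of Theorem \ref{thm:iter} hold.
\end{corollary}
\begin{proof}
By \cite[Lemma 2.4]{lovas}, under Assumption \ref{as:MCRE} the chain has a representation \eqref{eq:iter} for which $\chi(n)\le c_1e^{-c_2\sqrt n}$ for large $n$, with some $c_1,c_2>0$. The conclusions depend only on the law of the chain, so we may use this representation. By \eqref{eq:indep}, $\alpha^{\tilde Y}\le\alpha^Y$. Now apply Theorem \ref{thm:iter}.
\end{proof}

\begin{remark}
For polynomial mixing rates, $r(p,a)>2$ is exactly the range covered by the functional central limit theorem in \cite[Theorem 2.14]{lovas}. That theorem also needs a Euclidean environment, regular transition densities, and a Fisher information condition which forces $\sigma_n^2$ to grow linearly. None of these is required here. The exponent $1/r$ cannot be lowered. Indeed, the chain $X_{t+1}=Y_t$ satisfies Assumption \ref{as:MCRE} with $V=0$, $L=1$ and $\gamma=1/2$, and the example in Corollary \ref{cor:rates} may serve as its environment.
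\end{remark}

\section{Single server queuing systems}\label{sec:queue}

Consider a single server with an infinite buffer, serving customers in order of arrival. Let $Y_n\ge0$ be the service time of customer $n$, and let $Z_{n+1}\ge0$ be the time between the arrivals of customers $n$ and $n+1$. The waiting times follow Lindley's recursion
$$
W_0=0,\qquad W_{n+1}=(W_n+Y_n-Z_{n+1})_+ .
$$
Stability for stationary input goes back to Loynes \cite{loynes}. For non-stationary input, a functional central limit theorem was proved in \cite[Theorem 3.15]{lovas}. It assumes bounded service times satisfying a large deviation condition. It also assumes i.i.d.\ inter-arrival times, independent of the service times, with a sufficiently long tail and a density of finite Fisher information. We work instead under the following hypothesis.

\begin{assumption}\label{as:queue}
There are constants $K\ge1$ and $p,a>0$ with $r=r(p,a)>4$ such that:
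\begin{enumerate}[A)]
\item The mixing coefficients of $(Y_k,Z_{k+1})_{k\in\N}$ are at most $Kq^{-a}$, and $\P(Y_k>t)\le Kt^{-p}$ for all $k\in\N$, $t>0$.
\item For every interval $J\subset\N$, we have $\sum_{k\in J}\E[Y_k-\min(Z_{k+1},K)]\le K-|J|/K$.
\end{enumerate}
\end{assumption}

Part B) says that the queue is uniformly subcritical. Given A), it holds for large $K$ if the $Z_k$ are identically distributed and $\limsup_k\E Y_k<\E Z_1$. The two input sequences may depend on each other.

\begin{lemma}\label{lem:queue}
Under Assumption \ref{as:queue}, $\P(W_n>t)\le C't^{1-r}$ for $n\in\N$, $t>0$. With $x_0=0$, we also have $\chi(n)\le C'n^{1-r}$ for $n\ge1$.
\end{lemma}
\begin{proof}
Let $\eta_k$ be the variable $Y_k-\min(Z_{k+1},K)$ minus its mean. This sequence satisfies the assumption of Corollary \ref{cor:rates} A). For an interval $J$, let $M_J$ be the maximum of $|\sum_{k\in J'}\eta_k|$ over the intervals $J'\subseteq J$.

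Choose $2<p'<p$ with $a(1-2/p')>1$. By \eqref{eq:cov2}, $\var(\sum_{k\in J}\eta_k)\le C'|J|$. By \eqref{eq:poly}, the Lindeberg function on $J$ is at most $C'|J|x^{1-r}$, so the scale is at most $C'|J|^{1/r}$. Inequality \eqref{eq:FN1} with an integer $j\ge2r$ therefore gives
\begin{equation}\label{eq:MJ}
\P(M_J>t)\le C'\big(\sqrt{|J|}/t\big)^j+C'|J|t^{-r}\le C'|J|t^{-r},\quad t\ge|J|/(2K).
\end{equation}

Iterating the recursion and using part B), we get
$$
W_n=\max_{0\le l\le n}\sum_{k=n-l}^{n-1}(Y_k-Z_{k+1})\le\max_{0\le l\le n}\Big(K-\frac lK+\sum_{k=n-l}^{n-1}\eta_k\Big).
$$
Let $J_i=[n-2^{i+1},n-1]\cap\N$. If $W_n>K+t$, then considering the $i$ with $2^i\le l<2^{i+1}$ shows that $M_{J_i}>t+2^i/K$ for some $i\ge0$. By \eqref{eq:MJ},
$$
\P(W_n>K+t)\le C'\sum_{i\ge0}2^i(t+2^i/K)^{-r}\le C't^{1-r},
$$
which implies the first claim.

The queue restarted empty at time $j$ never exceeds $W$. Hence the two agree from the first time after $j$ at which $W$ vanishes. If they differ at time $j+n$, then $W$ is positive on $[j+1,j+n]$, and
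$$
0<W_{j+n}=W_j+\sum_{k=j}^{j+n-1}(Y_k-Z_{k+1})\le W_j+K-\frac nK+M_{[j,j+n-1]} .
$$
So $W_j+K$ or $M_{[j,j+n-1]}$ exceeds $n/(2K)$. By the first claim and \eqref{eq:MJ}, this has probability at most $C'n^{1-r}$.
\end{proof}

\begin{theorem}\label{thm:queue}
Let Assumption \ref{as:queue} hold, and put $\Sigma_n=\sum_{k=1}^n(W_k-\E W_k)$ and $\sigma_n^2=\var(\Sigma_n)$.
\begin{enumerate}[A)]
\item $d_W(\Sigma_n,\sigma_nN)\le C'n^{2/r}$ for all $n\ge1$.
\item If $\sigma_n/n^{2/r}\to\infty$, then the waiting times satisfy the FCLT.
\item If $(Z_k)$ is i.i.d.\ and independent of $(Y_k)$, then
$$
\sigma_n^2\ge\sum_{k=0}^{n-1}\E\psi(Y_k),\quad\text{where }\psi(y)=\var\big((y-Z_1)_+\big).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Lindley's recursion has the form \eqref{eq:iter} with $\eps=Z$. Since $r-1=a(p-1)/(a+p)<a$, Lemma \ref{lem:queue} shows that Theorem \ref{thm:iter} applies with both $p$ and $a$ replaced by $r-1$. As $r(r-1,r-1)=r/2>2$, parts A) and B) follow.

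For C), we work conditionally on $(Y_k)$. Then $\Sigma_n$ is a function of the independent variables $Z_1,\ldots,Z_n$. Its centered projections onto the individual variables are orthogonal, so
$$
\var(\Sigma_n)\ge\sum_{k=0}^{n-1}\var\big(\E[\Sigma_n\mid Z_{k+1}]\big).
$$
Regard the waiting times as functions of $z=Z_{k+1}$. Those with index at most $k$ do not depend on $z$, and those with index at least $k+2$ are non-increasing in $z$. Furthermore,
$$
W_{k+1}=(Y_k-z)_++\min\big(W_k,(W_k+Y_k-z)_+\big).
$$
Hence $\E[\Sigma_n\mid Z_{k+1}=z]=(Y_k-z)_++g(z)$ with $g$ non-increasing. Two non-increasing functions of one random variable have non-negative covariance, so the $k$th term above is at least $\psi(Y_k)$. Averaging over $(Y_k)$ and using the law of total variance completes the proof.
\end{proof}

\begin{remark}
The variance hypothesis in \cite[Theorem 3.15]{lovas} is that
$$
\liminf_{n\to\infty}\frac1n\sum_{k<n}\P(Y_k>Z_1)^2=:\omega>0 .
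$$
In the setting of part C), this implies the hypothesis of part B) as soon as $Z_1$ has no atoms. Indeed, choose $y_0$ with $\P(Z_1<y_0)=\omega/2$. Then $\psi(y_0)>0$, and $\psi$ is non-decreasing by the covariance argument just used. Since $\P(Y_k>y_0)\ge\P(Y_k>Z_1)-\omega/2$, part C) gives $\liminf_n\sigma_n^2/n>0$.

Thus the boundedness of the service times, the large deviation condition, the tail condition on $Z_1$ and the smoothness of its density can all be dropped. In exchange we ask for $r>4$, which for bounded service times means $a>3$. Parts B) and C) also cover queues whose traffic dies out, as long as $n^{-4/r}\sum_{k<n}\E\psi(Y_k)\to\infty$.
\end{remark}

\newpage
\appendix
\section{Brief survey of the tools used}\label{ap:tools}

Let $U$ and $V$ be real random variables, measurable with respect to $\G$ and $\HH$, respectively. The covariance inequalities of Ibragimov and Davydov (see \cite[Appendix III]{HH}) state that
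\begin{align}
|\cov(U,V)|&\le4\,\alpha(\G,\HH)\,\|U\|_\infty\|V\|_\infty,\label{eq:cov1}\\
|\cov(U,V)|&\le8\,\alpha(\G,\HH)^{1-1/p-1/q}\,\|U\|_p\|V\|_q,\quad p,q\in(1,\infty],\ \tfrac1p+\tfrac1q<1 .\label{eq:cov2}
\end{align}
For complex variables, \eqref{eq:cov1} holds with $16$ in place of $4$.

If the $\sigma$-algebras $\G_i\vee\HH_i$ are independent, then by \cite[Theorem 5.1]{bradley05},
\begin{equation}\label{eq:indep}
\alpha\Big(\bigvee_i\G_i,\bigvee_i\HH_i\Big)\le\sum_i\alpha(\G_i,\HH_i).
\end{equation}

Finally, let $\eta_k$ be finitely many independent centered variables with $v^2=\sum_k\E\eta_k^2>0$. Esseen's mean central limit theorem (see \cite{goldstein}) states that
\begin{equation}\label{eq:esseen}
d_W\Big(\sum_k\eta_k,\,vN\Big)\le Cv^{-2}\sum_k\E|\eta_k|^3 .
\end{equation}

\section{Almost one-dependent sequences}\label{ap:onedep}

This appendix is devoted to the proof of Lemma \ref{lem:onedep}. We set $T_l=T_m$ for $l>m$.

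\begin{proof}[Proof of part A)]
Let $J=[i,j]$, and let $e$ be the sign of $T_J$. Then
$$
\E|T_J|=\E[eT_m]-\sum_{l\notin J}\E[e\xi_l].
$$
The terms with $l=i-1$ and $l=j+1$ are at most $1$ in absolute value. By \eqref{eq:cov1}, the others are bounded by $4a_{l+1}$ for $l\le i-2$, and by $4a_{l-1}$ for $l\ge j+2$.
\end{proof}

\begin{proof}[Proof of part B)]
Let $\tau$ be a stopping time for $(\xi_l)$ with values in $[1,m]\cup\{\infty\}$. We first show that
\begin{equation}\label{eq:stop}
\E\big[\ind_{\{\tau<\infty\}}|T_m-T_{\tau+1}|\big]\le s\,\P(\tau<\infty)+4A .
\end{equation}
The variable $\Delta_l=|T_m-T_{l-1}|-|T_m-T_l|$ is a function of $\xi_l,\ldots,\xi_m$, and $|\Delta_l|\le1$. By telescoping, the left-hand side of \eqref{eq:stop} equals $\sum_l\E[\ind_{\{\tau\le l-2\}}\Delta_l]$. By \eqref{eq:cov1}, this is at most
$$
4A+\sum_l\P(\tau\le l-2)\,\E\Delta_l=4A+\sum_k\P(\tau=k)\,\E|T_m-T_{k+1}| ,
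$$
which proves \eqref{eq:stop}.

Put $G(y)=\P(\max_l|T_l|>y)$ for $y\ge0$. Let $\tau$ and $\tau'$ be the first times at which $|T_l|$ exceeds $y$ and $y+x+3$, respectively. On $\{\tau<\infty\}$ we have $|T_{\tau+1}|\le y+2$. On $\{\tau'<\infty\}$ we have $|T_{\tau'+1}|>y+x+2$, and therefore
$$
x<|T_m-T_{\tau+1}|+|T_m-T_{\tau'+1}| .
$$
Applying \eqref{eq:stop} to both stopping times gives $xG(y+x+3)\le2sG(y)+8A$. Since $2s/x\le1/2$, iteration yields
$$
G(j(x+3))\le(2s/x)^j+16A/x .
$$
Moreover, $(|T_m|-y-2)_+\le\ind_{\{\tau<\infty\}}|T_m-T_{\tau+1}|$, so $\E(|T_m|-y-2)_+\le sG(y)+4A$. Taking $y=j(x+3)$ and using $16s/x\le4$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of part C)]
Assume $A\le A_0\le1/2$. The constants $c,C$ below do not depend on $A_0$, which is fixed in Step 2.

\medskip\noindent
\emph{Step 1: blocks of size comparable to one.} Let $J_1$ be the shortest interval starting at $1$ with $\E|T_{J_1}|\ge4$. Let $J_2$ be the shortest such interval starting right after $J_1$, and so on. We obtain $\nu\ge0$ blocks, and a remainder whose sum has $L^1$-norm less than $4$. If $\nu=0$, we take $v=0$. Otherwise put
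$$
\Theta_k=T_{J_k},\qquad A_k=\sum_{l\in J_k}a_l,\qquad H_k(y)=\E(|\Theta_k|-y)_+,\qquad 1\le k\le\nu .
$$
The sum over any initial segment of $J_k$ has $L^1$-norm at most $5$. So part B) applies on $J_k$ with $s=10$ and $x=40$, and gives
$$
H_k(y)\le Ce^{-cy}+8A_k,\quad y\ge0 .
$$
Define $L_k\in(0,\infty]$ by $e^{-cL_k}=A_k$. Let $\varphi_k$ be the projection onto $[-L_k,L_k]$, and set $\zeta_k=\varphi_k(\Theta_k)-\E\varphi_k(\Theta_k)$. For $y\le L_k$ we have $H_k(y)\le Ce^{-cy}$. Since $-H_k'(y)=\P(|\Theta_k|>y)$ almost everywhere, integration by parts gives $\E\varphi_k(\Theta_k)^6\le30\int_0^{L_k}y^4H_k(y)\dint y\le C$. Thus
\begin{equation}\label{eq:zeta}
\E\zeta_k^6\le C,\qquad\E|\Theta_k-\zeta_k|\le2H_k(L_k)\le CA_k .
\end{equation}
Write $P_k=\zeta_1+\ldots+\zeta_k$, and let $\zeta_k=P_k=A_k=0$ for $k\le0$. By \eqref{eq:zeta}, $\E|T_m-P_\nu|\le C$. It therefore suffices to approximate $P_\nu$.

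We record two dependence estimates. First,
\begin{equation}\label{eq:gap}
\alpha\big(\sigma(\zeta_i,\,i<k),\sigma(\zeta_i,\,i>k)\big)\le A_k .
\end{equation}
Second, let $F$ be a bounded function of $(\zeta_i)_{i\le k-2}$. By \eqref{eq:cov1}, $|\E[F\xi_l]|\le4a_{l-1}\|F\|_\infty$ for each $l\in J_k$. Summing and using \eqref{eq:zeta}, we get
\begin{equation}\label{eq:first}
|\E[F\zeta_k]|\le C(A_{k-1}+A_k)\|F\|_\infty .
\end{equation}

\medskip\noindent
\emph{Step 2: independent comparison variables.} Define
$$
v_k=\E\big[\zeta_k^2+2\zeta_k\zeta_{k-1}\big],\qquad
\kappa_k=\E\big[\zeta_k^3+3\zeta_k^2\zeta_{k-1}+3\zeta_k\zeta_{k-1}^2+6\zeta_k\zeta_{k-1}\zeta_{k-2}\big].
$$
Both are bounded, by \eqref{eq:zeta}. Also $4-CA_0\le\E|\zeta_k|\le5+CA_0$. Let $l$ be the first index of $J_k$. The variable $\varphi_k(\Theta_k-\xi_l)$ differs from $\varphi_k(\Theta_k)$ by at most $1$, and it is separated from $\zeta_{k-1}$ by the index $l$. By \eqref{eq:cov2} with $p=q=6$,
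$$
|\E[\zeta_k\zeta_{k-1}]|\le\E|\zeta_{k-1}|+Ca_l^{2/3}\le5+CA_0^{2/3}.
$$
Hence $v_k\ge16-10-CA_0^{2/3}$. We fix $A_0$ so small that $v_k\ge2$.

A centered variable taking two values $w_1>0>-w_2$ has variance $w_1w_2$ and third moment $w_1w_2(w_1-w_2)$. So there is such a variable, bounded by $C$, with variance $v_k-1$ and third moment $\kappa_k$. Adding an independent standard normal variable to it, we obtain $\eta_k$ with
$$
\E\eta_k=0,\qquad\E\eta_k^2=v_k,\qquad\E\eta_k^3=\kappa_k,\qquad\E\eta_k^4\le C .
$$
We take $\eta_1,\ldots,\eta_\nu$ and $N$ independent of each other and of $(\zeta_k)$.

\medskip\noindent
\emph{Step 3: replacing one block.} Fix $k$, and let $g$ be a function with bounded continuous derivatives of orders one to four. Put $\beta_k=A_{k-3}+A_{k-2}+A_{k-1}+A_k$. We write $u\approx u'$ if
$$
|u-u'|\le C\big(\beta_k\|g'\|_\infty+\beta_k^{2/3}\|g''\|_\infty+\beta_k^{1/2}\|g'''\|_\infty+\|g^{(4)}\|_\infty\big).
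$$
We claim that
\begin{equation}\label{eq:swap}
\E g(P_k)\approx\E g(P_{k-1}+\eta_k).
\end{equation}
Abbreviate $x=\zeta_k$, $y=\zeta_{k-1}$, $z=\zeta_{k-2}$, and $m_j=\E g^{(j)}(P_{k-1})$. By \eqref{eq:zeta}, all the fourth order Taylor remainders below are $\approx0$.

Let $w$ be a monomial in $x,y,z$ of degree at most three, so that $\|w\|_2\le C$. For $k-3\le i\le k-1$ we have
\begin{equation}\label{eq:third}
\E[g'''(P_i)w]\approx\E[g'''(P_{k-4})w]\approx\E g'''(P_{k-4})\,\E w\approx m_3\,\E w .
\end{equation}
The outer steps use the mean value theorem. The middle step uses \eqref{eq:cov2} with $p=\infty$, $q=2$, and \eqref{eq:gap} at the index $k-3$.

For $i\in\{k-3,k-2\}$, Taylor's formula and \eqref{eq:third} give
$$
\E g''(P_{i+1})-\E g''(P_i)\approx\E[g'''(P_i)\zeta_{i+1}]\approx m_3\,\E\zeta_{i+1}=0 .
$$
Thus $\E g''(P_{k-2})\approx m_2$ and $\E g''(P_{k-3})\approx m_2$. Next we use \eqref{eq:cov2} with $p=\infty$, $q=3$, and \eqref{eq:gap} at the indices $k-1$ and $k-2$, respectively. This yields
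\begin{align*}
\E[g''(P_{k-1})x^2]&\approx\E[g''(P_{k-2})x^2]+\E[g'''(P_{k-2})yx^2]\approx m_2\,\E x^2+m_3\,\E[x^2y],\\
\E[g''(P_{k-2})xy]&\approx\E[g''(P_{k-3})xy]+\E[g'''(P_{k-3})zxy]\approx m_2\,\E[xy]+m_3\,\E[xyz].
\end{align*}
By \eqref{eq:first}, $\E[g'(P_{k-2})x]\approx0$. Consequently,
\begin{align*}
\E[g'(P_{k-1})x]&\approx\E[g'(P_{k-2})x]+\E[g''(P_{k-2})xy]+\tfrac12\E[g'''(P_{k-2})xy^2]\\
&\approx m_2\,\E[xy]+m_3\,\E[xyz]+\tfrac12m_3\,\E[xy^2].
\end{align*}
Collecting these estimates, we arrive at
\begin{align*}
\E g(P_k)-\E g(P_{k-1})&\approx\E[g'(P_{k-1})x]+\tfrac12\E[g''(P_{k-1})x^2]+\tfrac16\E[g'''(P_{k-1})x^3]\\
&\approx\tfrac12v_km_2+\tfrac16\kappa_km_3 .
\end{align*}
By independence, Taylor's formula gives the same expression for $\E g(P_{k-1}+\eta_k)-\E g(P_{k-1})$. This proves \eqref{eq:swap}.

\medskip\noindent
\emph{Step 4: summation.} Let $h$ be $1$-Lipschitz, and put
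$$
g_k(t)=\E h(t+N+\eta_{k+1}+\ldots+\eta_\nu),\quad0\le k\le\nu .
$$
The random sum here has an independent Gaussian component of variance $t_k=\nu-k+1$. Hence $\|g_k^{(j)}\|_\infty\le Ct_k^{(1-j)/2}$ for $1\le j\le4$. Since $\E g_{k-1}(P_{k-1})=\E g_k(P_{k-1}+\eta_k)$, summing \eqref{eq:swap} over $k$ gives
$$
\Big|\E h(P_\nu+N)-\E h\Big(N+\sum_{k=1}^\nu\eta_k\Big)\Big|
\le C\sum_{k=1}^\nu\Big(\beta_k+\beta_k^{2/3}t_k^{-1/2}+\beta_k^{1/2}t_k^{-1}+t_k^{-3/2}\Big).
$$
By Young's inequality, each summand is at most $C(\beta_k+t_k^{-3/2})$. As $\sum_k\beta_k\le4A$, the right-hand side is bounded by $C$. Removing $N$ from both sides costs at most $2\E|N|$, so $d_W(P_\nu,\sum_k\eta_k)\le C$.

Finally, let $v^2=\sum_kv_k\ge2\nu$. By \eqref{eq:esseen}, $d_W(\sum_k\eta_k,vN)\le C\nu/v^2\le C$. Together with $\E|T_m-P_\nu|\le C$, this gives $d_W(T_m,vN)\le C$.
\end{proof}

\end{document}
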